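\documentclass[11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[]{Non-uniqueness of Nash flows over time with a smooth inflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dynamic equilibria in fluid queueing networks with one source and one sink.
Their journey times are known to be unique when the inflow is piecewise constant; we show that they are not unique in general.
By reducing the dynamics near a tie between several routes to a three-dimensional normal form, we construct an acyclic network with eight nodes and a $C^\infty$ inflow, arbitrarily close to a constant, which admit a continuum of equilibria with different long-term journey times.
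Each of these values is selected by some sequence of piecewise-constant approximations of the inflow.
If the inflow may jump infinitely often, then non-uniqueness occurs for an open set of capacities and transit times.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Introduction}

Consider a finite acyclic directed graph, possibly with parallel arcs, in which every node lies on a path from a \textit{source} $s$ to a \textit{sink} $t$. Each arc $e$ has a \textit{capacity} $\nu_e>0$ and a \textit{transit time} $\tau_e\geqslant0$; we call these data a \textit{network}. From time $0$ onwards, a fluid enters at $s$ at a bounded measurable rate $u\geqslant0$, the \textit{inflow}.

A \textit{flow over time} assigns to each arc the rates $f_e^+,f_e^-\geqslant0$ at which fluid enters and leaves it, in such a way that fluid is conserved at every node except $t$. If $F_e^\pm$ are the integrals of these rates from time $0$, then the \textit{queue} on $e$ is $z_e(\xi):=F_e^+(\xi)-F_e^-(\xi+\tau_e)$. One requires that $F_e^-(\tau_e)=0$, that $z_e\geqslant0$, and that for almost every $\xi$
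\begin{equation}\label{eq:queue}
f_e^-(\xi+\tau_e)=\begin{cases}
\nu_e&\text{if }z_e(\xi)>0\\
\min\{\nu_e,f_e^+(\xi)\}&\text{otherwise.}
\end{cases}
\end{equation}
This is the \textit{fluid queueing model} of Vickrey \cite{Vickrey}. The earliest time at which a particle leaving $s$ at time $\theta$ can reach a node $w$ is the \textit{label} $\ell_w(\theta)$, given by
\begin{equation}\label{eq:Bellman}
\ell_s(\theta)=\theta\qquad\text{and}\qquad
\ell_w(\theta)=\min_{e=(v,w)}\left[\ell_v(\theta)+\frac{z_e(\ell_v(\theta))}{\nu_e}+\tau_e\right].
\end{equation}
An arc which attains this minimum is \textit{active} at $\theta$. The flow is an \textit{equilibrium}, or a \textit{Nash flow over time}, if for every arc $e=(v,w)$ the rate $f_e^+$ vanishes almost everywhere on the set $\ell_v(\{\theta:e\text{ is not active at }\theta\})$. In other words, every particle takes a quickest route, and its \textit{journey time} is $\ell_t(\theta)-\theta$.

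Equilibria exist for every inflow in $L^p$, $1<p<\infty$ \cite{CCL}. The flows on the arcs are not unique, since two identical uncongested arcs may share their traffic in any way. What one asks of the model is that it should predict journey times.

\begin{problem}[Uniqueness problem]\label{problem:uniqueness}
Given a network with one source and one sink, and given an inflow, do all equilibria have the same journey times?
\end{problem}

This question has a long history, surveyed in \cite[section 1]{OSV}. Uniqueness was obtained under various additional assumptions in \cite{KuwaharaAkamatsu,MounceSmith,IryoSmith}. It fails if there are several origins and destinations \cite{Iryo}, or if tolls are added to the model \cite{Tolls}. Building on the description of equilibria by Koch and Skutella \cite{KochSkutella}, Cominetti, Correa and Larr\'e \cite{CCL} proved it for piecewise-constant inflows, among equilibria with right-continuous derivatives. Olver, Sering and Vargas Koch \cite{OSV} then removed this restriction on the equilibria, and showed that the labels depend continuously on the network. Their theorem is the strongest known for arbitrary networks, and recent work on time-varying demand still assumes a piecewise-constant inflow \cite{ChenDengWang}. To our knowledge, problem \ref{problem:uniqueness} has remained open for general inflows, and even for smooth ones.

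We show that the answer is negative, by a method borrowed from another subject. In their study of the mean-median map, Hoseana and Vivaldi \cite{HoseanaVivaldi} regard an orbit as a family of piecewise-affine functions of a parameter, and trace its singularities to the crossings of these functions, which they call \textit{X-points}. Near an X-point the evolution is a rescaled copy of a \textit{normal form}, a much simpler system which has forgotten the earlier history, and it generates a sequence of secondary X-points. The labels \eqref{eq:Bellman} are minima of the arrival times along competing routes, so the same programme can be carried out for them. We construct an X-point whose normal form can be solved exactly, and use the inflow to make secondary X-points accumulate at it from the right. A discrepancy between two solutions is amplified at every stage of this sequence, and so it can grow out of nothing.

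Two further ideas are not ours. Localisation near a tie was used in \cite{OSV} to prove uniqueness. Moreover, our normal form turns out to be a Skorokhod problem with oblique reflection \cite{HarrisonReiman}, and such problems are known to admit several solutions when the driving path oscillates infinitely often \cite{Mandelbaum,BernardElKharroubi,Stewart}. Our task is to realise such an instability exactly in a network which starts empty and is driven by a single scalar inflow, and to transmit it to the sink.

The paper is arranged as follows. In section \ref{section:Preliminaries} we express the equilibrium conditions in terms of labels (lemma \ref{lemma:trajectory}). In section \ref{section:Network} we define a network $\cN$ with $8$ nodes and $17$ arcs, and follow it up to its first X-point. In section \ref{section:NormalForm} we derive the normal form (proposition \ref{prop:NormalForm}) and compute its response to a pulse in the inflow (lemmas \ref{lemma:pulse} and \ref{lemma:firstpulse}).

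In section \ref{section:NonUniqueness} we solve problem \ref{problem:uniqueness}: for a suitable inflow, the limiting journey times of the equilibria of $\cN$ cover an interval (theorem \ref{thm:main}). The inflow may be taken to be $C^\infty$ and arbitrarily close to a constant, or $C^\infty$ and real-analytic except at one instant (corollary \ref{cor:smooth}). These results rely on no external theorem. We also show that discretising the inflow does not single out an equilibrium (theorem \ref{thm:discretisation}). In the last section we prove that non-uniqueness is not an accident of the chosen data: with a discontinuous inflow, it occurs in every network close to $\cN$ (theorem \ref{thm:open}).

\section{Preliminaries}\label{section:Preliminaries}

We first replace flows over time by objects which are easier to construct, and then recall what is known about piecewise-constant inflows.

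\subsection{Trajectories}

Let $\ell_v$ and $x_e$ be non-decreasing, locally Lipschitz functions of $\theta\geqslant0$, one for each node and one for each arc. The \textit{excess} of an arc $e=(v,w)$ is
$$
q_e:=\ell_w-\ell_v-\tau_e,
$$
and the arc is \textit{slack}, \textit{tight}, or \textit{queued} according as $q_e$ is negative, zero, or positive. We call $(\ell,x)$ a \textit{trajectory} if the following conditions hold, those involving derivatives being understood almost everywhere:
\begin{enumerate}
\item[\textbf{E1}] $\ell_s(\theta)=\theta$, and for every arc $x_e(0)=0$ and $q_e(0)\leqslant0$;
\item[\textbf{E2}] $x'(\theta)$ is a static flow from $s$ to $t$ of value $u(\theta)$;
\item[\textbf{E3}] $0\leqslant x_e'\leqslant\nu_e\ell_w'$ for every arc $e=(v,w)$, with $x_e'=0$ when $e$ is slack and $x_e'=\nu_e\ell_w'$ when $e$ is queued;
\item[\textbf{E4}] at all times, every node other than $s$ is entered by an arc which is not slack.
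\end{enumerate}
These are a form of the thin flow conditions of \cite{KochSkutella,CCL}. We shall also consider trajectories defined only on an initial interval of time. The next lemma is essentially contained in those papers; we prove it because our inflows are not piecewise constant.

\begin{lemma}\label{lemma:trajectory}
If $(\ell,x)$ is a trajectory on $[0,\infty)$, then there is an equilibrium with labels $\ell$.
\end{lemma}

\begin{proof}
By \textbf{E4} and acyclicity, $\ell_v(\theta)\geqslant\theta$ for every $v$. For $e=(v,w)$ define
$$
F_e^+(\ell_v(\theta)):=x_e(\theta)\qquad\text{and}\qquad F_e^-(\ell_w(\theta)):=x_e(\theta),
$$
and let these functions vanish before $\ell_v(0)$ and $\ell_w(0)$, respectively. By \textbf{E3}, the function $F_e^-$ is well defined and $\nu_e$-Lipschitz. By \textbf{E2} and \textbf{E3}, $x_e'$ is at most a constant multiple of $\ell_v'$, so $F_e^+$ is well defined and Lipschitz too. Conservation follows from \textbf{E2}. We claim that
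\begin{equation}\label{eq:queuelength}
z_e(\ell_v(\theta))=\nu_e\max\{q_e(\theta),0\}.
\end{equation}

Write $\xi:=\ell_v(\theta)$, and first suppose $q_e(\theta)>0$. Since $\ell_w(0)\leqslant\xi+\tau_e<\ell_w(\theta)$, there is a largest $\theta_1<\theta$ with $\ell_w(\theta_1)=\xi+\tau_e$. On $(\theta_1,\theta]$ we have $\ell_w>\xi+\tau_e\geqslant\ell_v+\tau_e$, so $e$ is queued. Hence $F_e^-$ has slope $\nu_e$ on $[\xi+\tau_e,\ell_w(\theta)]$, and $z_e(\xi)=x_e(\theta)-x_e(\theta_1)=\nu_eq_e(\theta)$. Now suppose $q_e(\theta)\leqslant0$, and take the smallest $\theta_1\geqslant\theta$ with $\ell_w(\theta_1)=\xi+\tau_e$. On $[\theta,\theta_1)$ we have $\ell_w<\xi+\tau_e\leqslant\ell_v+\tau_e$, so $e$ is slack and $z_e(\xi)=x_e(\theta)-x_e(\theta_1)=0$. This proves the claim.

Taking $\theta=0$, we see that $F_e^-$ vanishes up to $\ell_v(0)+\tau_e$, and $z_e$ up to $\ell_v(0)$. The first case above gives the first line of \eqref{eq:queue}. At almost every zero of $z_e$ we have $z_e'=0$, that is, $f_e^+(\xi)=f_e^-(\xi+\tau_e)\leqslant\nu_e$, which gives the second line. Thus we have a flow over time.

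By \eqref{eq:queuelength}, the bracket in \eqref{eq:Bellman} equals $\max\{\ell_w,\ell_v+\tau_e\}$. Therefore, by \textbf{E4}, the functions $\ell$ are the labels of this flow, and an arc is inactive precisely when it is slack. The times at which $e$ is slack form countably many intervals. On each of them $x_e$ is constant, so $F_e^+$ is constant on its image under $\ell_v$. Hence the flow is an equilibrium.
\end{proof}

\subsection{Step inflows and X-points}

A \textit{step inflow} is a piecewise-constant inflow with finitely many pieces. In theorems \ref{thm:discretisation} and \ref{thm:open} we shall use two known results.
\begin{enumerate}
\item[\textbf{K1}] For a step inflow there is a trajectory on $[0,\infty)$. More generally, a trajectory on $[0,\theta^\ast]$ extends to $[0,\infty)$ if the inflow is a step function after $\theta^\ast$. This is the extension procedure of \cite{KochSkutella} and \cite[section 4]{CCL}.
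\item[\textbf{K2}] For a step inflow, all equilibria have the same labels \cite{OSV}.
\end{enumerate}

When a slack arc becomes tight, the arrival time at its head along this arc meets the arrival time along the routes previously in use. Adapting the terminology of \cite{HoseanaVivaldi}, we call such an instant an \textit{X-point}.

\section{The network $\cN$}\label{section:Network}

The network $\cN$ has nodes $0,1,\ldots,7$, with $s=0$ and $t=7$, and four kinds of arcs (figure \ref{fig:network}). The \textit{spine} consists of the arcs $(i-1,i)$, $1\leqslant i\leqslant7$, with zero transit times\footnote{Adding $w-v$ to the transit time of every arc $(v,w)$, and $i$ to the label $\ell_i$, changes no excess. Thus all transit times can be made positive.} and capacities
$$
(\nu_1,\ldots,\nu_7):=(12,10,9,8,6,3,6).
$$
The \textit{exits} are the arcs $(i,7)$, $1\leqslant i\leqslant 5$, with capacities $\nu_i-\nu_{i+1}$. Finally, there are a \textit{bypass} $g$ and four \textit{chords} $a$, $b$, $c$, $d$. The data are
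$$
\begin{array}{c|ccccc|c|cccc}
&\multicolumn{5}{c|}{\text{exits}}&g&a&b&c&d\\
\text{arc}&(1,7)&(2,7)&(3,7)&(4,7)&(5,7)&(0,6)&(0,3)&(1,5)&(2,4)&(3,7)\\
\hline
\text{capacity}&2&1&1&2&3&4&1&1&1&1\\
\text{transit time}&90&84&80&75&60&96&16&30&9&81
\end{array}
$$
The chords $a$, $b$, $c$ will produce the instability, and $d$ will transmit it to the sink. The exits and the bypass serve to couple the chords to the inflow.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,scale=0.95]
\foreach \i in {0,...,7} \node[circle,draw,inner sep=2pt] (n\i) at (1.8*\i,0) {\small$\i$};
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/6,6/7} \draw[->,very thick] (n\i)--(n\j);
\draw[->,thick,red] (n0) to[bend left=45] node[above,pos=0.3] {$a$} (n3);
\draw[->,thick,red] (n1) to[bend left=50] node[above] {$b$} (n5);
\draw[->,thick,red] (n2) to[bend left=45] node[above,pos=0.6] {$c$} (n4);
\draw[->,thick,red] (n3) to[bend left=45] node[above,pos=0.75] {$d$} (n7);
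\draw[->,thick,blue] (n0) to[bend left=62] node[above] {$g$} (n6);
\foreach \i in {1,...,5} \draw[->,gray] (n\i) to[bend right=35] (n7);
\end{tikzpicture}
\caption{\label{fig:network}\small The network $\cN$: spine (black), exits (grey), bypass (blue), and chords (red).}
\end{figure}

All our inflows will be equal to $15$ on $[0,24]$. During this time the fluid uses only the spine.

\begin{lemma}\label{lemma:initial}
Let $u=15$ on $[0,24]$. A trajectory on this interval is obtained by letting $x_e=15\theta$ on the spine, $x_e=0$ elsewhere, and
$$
\ell_0=\theta,\qquad \ell_i=\frac{15\theta}{\nu_i}\quad(1\leqslant i\leqslant6),\qquad\ell_7=\ell_6.
$$
It ends with
\begin{equation}\label{eq:Xpoint}
(\ell_0,\ldots,\ell_7)(24)=(24,30,36,40,45,60,120,120).
\end{equation}
At this time $q_d=-1$, while the exits and the arcs $g$, $a$, $b$, $c$ are all tight.
\end{lemma}

\begin{proof}
Since $15>\nu_1>\cdots>\nu_6$, the first six arcs of the spine are queued for $\theta>0$, and they carry the flow $15=\nu_i\ell_i'$. The arc $(6,7)$ is tight, and $15\leqslant\nu_7\ell_7'=30$. We have $q_d=\frac{10}{3}\theta-81$, and comparing \eqref{eq:Xpoint} with the table shows that every other arc has $q_e=\tau_e\left(\frac{\theta}{24}-1\right)$. Hence \textbf{E1}--\textbf{E4} hold.
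\end{proof}

Thus $\theta=24$ is an X-point at which nine arcs become tight simultaneously.

\section{The normal form}\label{section:NormalForm}

In this section we show that, after the X-point, the queues accumulated on the spine drop out of the equations, leaving a small linear system with inequality constraints. We then solve this system for the simplest oscillation of the inflow.

\subsection{Reduction to the chords}

For $\theta\geqslant24$ we describe the inflow by the \textit{driver}
\begin{equation}\label{eq:driver}
V(\theta):=\frac15\int_{24}^\theta\left(u(\xi)-15\right)d\xi,\qquad\text{so that}\qquad u=15+5V'.
\end{equation}
The unknowns are the cumulative flows $A$, $B$, $C$, $D$ on the chords $a$, $b$, $c$, $d$. We write $W:=V-\frac15D$. The excesses of the chords will turn out to be given by
\begin{equation}\label{eq:excesses}
\begin{aligned}
9q_a&=2W-A-B-C+D,\qquad&12q_b&=A-W-2B-D,\\
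40q_c&=4A-W-B-5C-4D,&9q_d&=W+A+B+C-D-9.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:NormalForm}
Suppose $|V'|\leqslant\frac15$. Let $A$, $B$, $C$, $D$ be non-decreasing Lipschitz functions of $\theta\geqslant24$ which vanish at $24$, and assume the following.
\begin{enumerate}
\item[i)] The four expressions \eqref{eq:excesses} are non-positive. Each of $A$, $B$, $C$, $D$ is constant on every interval on which the expression for its own chord is negative.
\item[ii)] We have $0\leqslant W\leqslant3$, $D\leqslant A$, $A+B+C\leqslant8$, and $A'+B'+C'+D'\leqslant\frac25$.
\end{enumerate}
Then the trajectory of lemma \ref{lemma:initial} has an extension in which the chords have cumulative flows $A$, $B$, $C$, $D$ and excesses \eqref{eq:excesses}, and the journey time is
\begin{equation}\label{eq:journey}
\ell_7(\theta)-\theta=96+\tfrac13W(\theta).
\end{equation}
The bypass remains tight, and the spine and the exits are queued whenever $W>0$.
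\end{proposition}

\begin{proof}
Let
$$
\begin{aligned}
Z_1&:=W+A-D,\qquad&Z_2&:=W+A+B-D,\qquad&Z_3&:=W+A+B+C-D,\\
Z_4&:=W+B+C,&Z_5&:=W+B,&Z_6&:=W,
\end{aligned}
$$
and define $\ell_i(\theta):=\ell_i(24)+(\theta-24)+h_i(\theta)$, where
$$
h_0:=0,\qquad h_i:=\frac W3-\frac{Z_i}{\nu_i}\quad(1\leqslant i\leqslant6),\qquad h_7:=\frac W3.
$$
Notice that $h_6=0$. Every arc of the spine and every exit is given the flow rate $\nu_e\ell_w'$, the bypass is given the rate $3+2W'$, and the chords the rates $A'$, $B'$, $C'$, $D'$.

We first check \textbf{E2}. For $1\leqslant i\leqslant6$ the arc $(i-1,i)$ carries $\nu_i\ell_7'-Z_i'$. So at a node $i\in\{1,\ldots,5\}$ the spine brings in $Z_{i+1}'-Z_i'$ more than the spine and the exit take away. This surplus equals
$$
B',\qquad C',\qquad D'-A',\qquad-C',\qquad-B',
$$
respectively, which is the net flow leaving the node along chords. Node $6$ receives $3+(3+2W')=6\ell_7'$, as required. The flow leaving the source is
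$$
\left(12\ell_7'-Z_1'\right)+A'+\left(3+2W'\right)=15+5W'+D'=u.
$$

Next we compute the excesses, using \eqref{eq:Xpoint}. For the chords we have $q_a=h_3$, $q_b=h_5-h_1$, $q_c=h_4-h_2$, and $q_d=h_7-h_3-1$, which gives \eqref{eq:excesses}. The bypass has excess $h_6=0$. For $1\leqslant i\leqslant6$, the exit or spine arc $(i,7)$ has excess $Z_i/\nu_i$, and ii) gives $0\leqslant W\leqslant Z_i\leqslant11$. It follows that $-2<h_i\leqslant1$ for every $i$. The first six arcs of the spine have excess at least $4$ at the X-point, so they remain queued. In particular, \textbf{E4} holds.

Finally, ii) gives $|W'|<\frac13$ and $|Z_i'|<1$. Hence $\ell_i'>1-\frac19-\frac16>\frac12$ for every $i$. The flow on each chord is at most $\frac25$, which is less than $\nu_e\ell_w'$, and the flow on the bypass lies strictly between $0$ and $4$. Together with i), this proves \textbf{E3}. Formula \eqref{eq:journey} is the definition of $\ell_7$.
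\end{proof}

As long as $d$ is unused, we have $W=V$, and condition i) for the other three chords reads
\begin{equation}\label{eq:NormalForm}
A+B+C\geqslant2V,\qquad 2B\geqslant A-V,\qquad 5C\geqslant4A-V-B.
\end{equation}
Here $A$, $B$, $C$ are non-decreasing, and they may increase only while the first, second, and third inequality, respectively, is an equality. We call this system the \textit{normal form}.

The normal form has two symmetries. It is preserved if $V$, $A$, $B$, $C$ are multiplied by a positive constant, and also if time is reparametrised. The first will allow us to shrink a solution towards the X-point, and the second to make the inflow smooth.

\subsection{The response to a pulse}

The driver performs a \textit{pulse of height $P$} if it rises monotonically from $0$ to $P$ and then falls monotonically to $0$. For $\alpha\geqslant0$, the \textit{rest state $\alpha$} is
$$
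V=0,\qquad(A,B,C)=\left(\alpha,\tfrac12\alpha,\tfrac7{10}\alpha\right).
$$
In this state the last two inequalities in \eqref{eq:NormalForm} are equalities.

\begin{lemma}\label{lemma:pulse}
Let $\alpha,P>0$, and let
\begin{equation}\label{eq:return}
\alpha^+:=2P-\tfrac65\alpha.
\end{equation}
If $0\leqslant\alpha^+-\alpha\leqslant\frac14P$, then during a pulse of height $P$ the normal form has a solution leading from the rest state $\alpha$ to the rest state $\alpha^+$. This solution satisfies
\begin{equation}\label{eq:bounds}
V+A+B+C\leqslant3P\qquad\text{and}\qquad A'+B'+C'\leqslant2|V'|.
\end{equation}
\end{lemma}

\begin{proof}
While $V$ rises, keep $B$ and $C$ fixed, so that $B+C=\frac65\alpha$, and let
$$
A:=\max\left\{\alpha,\,2V-\tfrac65\alpha\right\}.
$$
The first inequality in \eqref{eq:NormalForm} holds, with equality whenever $A$ increases. The other two read $A-\alpha\leqslant V$ and $4(A-\alpha)\leqslant V$. Now $A-\alpha$ is a convex function of $V$ which vanishes at $V=0$ and equals $\alpha^+-\alpha\leqslant\frac14P$ at $V=P$, so both hold. At the top of the pulse, $A=\alpha^+$ and $V+A+B+C=3P$.

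While $V$ falls, keep $A=\alpha^+$, and let
$$
B:=\max\left\{\frac\alpha2,\,\frac{\alpha^+-V}2\right\}\qquad\text{and}\qquad
C:=\max\left\{\frac{7\alpha}{10},\,\frac{4\alpha^+-V-B}5\right\}.
$$
Since \eqref{eq:NormalForm} holds at the top, these formulae agree there with the previous values. We have $0\leqslant B'\leqslant\frac12|V'|$, so $V+B$ is non-increasing, and therefore $0\leqslant C'\leqslant\frac15|V'|$. The last two inequalities in \eqref{eq:NormalForm} hold by construction, with equality whenever the corresponding unknown increases. The first persists because $V$ falls while $B$ and $C$ do not. The same estimates show that $V+A+B+C$ does not increase, which gives \eqref{eq:bounds}. At $V=0$ we find $B=\frac12\alpha^+$ and $C=\frac7{10}\alpha^+$, because $\alpha^+\geqslant\alpha$.
\end{proof}

The coefficient $-\frac65$ in \eqref{eq:return} is the source of all our results. An extra unit of fluid on $a$ draws $\frac12$ onto $b$ and $\frac7{10}$ onto $c$. During the next pulse these displace $\frac12+\frac7{10}>1$ units from $a$.

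We shall also need the response to a pulse which starts at the X-point itself.

\begin{lemma}\label{lemma:firstpulse}
Let $\alpha>0$. During a pulse of height $P=\frac{11}{13}\alpha$, the normal form has a solution leading from the rest state $0$ to the rest state $\alpha$ and satisfying \eqref{eq:bounds}.
\end{lemma}

\begin{proof}
While $V$ rises, let $(A,B,C):=\frac1{11}(13V,V,8V)$, which makes all of \eqref{eq:NormalForm} equalities. While $V$ falls, let $A:=\alpha$, $B:=\frac12(\alpha-V)$, and $C:=\frac15(4\alpha-V-B)$, and argue as in the previous proof.
\end{proof}

\section{Non-uniqueness}\label{section:NonUniqueness}

We now let infinitely many pulses emerge from the X-point, with heights growing at the same rate as discrepancies do. Let
$$
\mu:=\tfrac65\qquad\text{and}\qquad P_k:=3\mu^k,\qquad k=0,-1,-2,\ldots.
$$
We call $u$ a \textit{pulse train} if $u=15$ on $[0,24]$, $|u-15|\leqslant1$, and there are times $\cdots<\theta_{-2}<\theta_{-1}<\theta_0$, with $\theta_k\to24$ as $k\to-\infty$, such that the driver \eqref{eq:driver}
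\begin{itemize}
\item performs a pulse of height $P_k$ on $[\theta_{k-1},\theta_k]$, for every $k\leqslant0$;
\item is non-decreasing on $[\theta_0,\infty)$, with limit $3$.
\end{itemize}
We refer to the last stage as the \textit{final ascent}. Write $\mathcal{J}:=\left[97-\frac1{20},\,97-\frac1{60}\right]$.

\subsection{A continuum of equilibria}

The following theorem answers problem \ref{problem:uniqueness}.

\begin{theorem}\label{thm:main}
Let $u$ be a pulse train. For every $J\in\mathcal J$, the network $\cN$ with inflow $u$ has an equilibrium whose journey time tends to $J$ as $\theta\to\infty$. If $u$ is eventually constant, then this journey time is eventually equal to $J$.
\end{theorem}

\begin{proof}
Fix $\eta$ with $|\eta|\leqslant\frac1{22}$, and let
\begin{equation}\label{eq:alpha}
\alpha_k:=P_k\left(1+(-1)^k\eta\right),\qquad k\leqslant0.
\end{equation}
Since $\mu P_{k-1}=P_k$, we have
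$$
2P_k-\tfrac65\alpha_{k-1}=\alpha_k\qquad\text{and}\qquad
\alpha_k-\alpha_{k-1}=\frac{1+11(-1)^k\eta}6\,P_k\in\left[\tfrac1{12}P_k,\tfrac14P_k\right].
$$
Hence lemma \ref{lemma:pulse} gives a solution of the normal form on $[\theta_{k-1},\theta_k]$ leading from the rest state $\alpha_{k-1}$ to the rest state $\alpha_k$. These solutions fit together. Since $\alpha_k\to0$ as $k\to-\infty$, they define Lipschitz functions $A$, $B$, $C$ on $[24,\theta_0]$ which vanish at $24$. On this interval let $D:=0$. Then \eqref{eq:bounds} gives $9q_d\leqslant3P_0-9=0$, so condition i) of proposition \ref{prop:NormalForm} holds up to $\theta_0$.

During the final ascent keep $A$, $B$, $C$ fixed. Their sum is
$$
\sigma:=\tfrac{11}5\alpha_0=\tfrac{33}5(1+\eta)\in\left[\tfrac{63}{10},\tfrac{69}{10}\right].
$$
Let
$$
D:=\tfrac56\max\{V+\sigma-9,\,0\}.
$$
Since $9q_d=V+\sigma-9-\frac65D$, we have $q_d\leqslant0$, with equality whenever $D$ increases. Moreover, $D\leqslant\frac56V$, so that $0\leqslant W\leqslant V\leqslant 3$, and $D\leqslant\frac56(\sigma-6)\leqslant\frac34<A$. From \eqref{eq:excesses} we obtain
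$$
9q_a=2V+\tfrac35D-\sigma\leqslant-\tfrac12(\sigma-6)<0,\qquad
12q_b=-W-D\leqslant0,\qquad
40q_c=-W-4D\leqslant0.
$$
Thus condition i) holds at all times. So does condition ii): we have $A+B+C\leqslant\sigma<8$, and the sum of the four derivatives never exceeds $2|V'|\leqslant\frac25$.

By proposition \ref{prop:NormalForm} and lemma \ref{lemma:trajectory}, we have constructed an equilibrium. As $V$ tends to $3$, the function $D$ tends to $\frac56(\sigma-6)=\frac12(1+11\eta)$. By \eqref{eq:journey}, the journey time tends to
\begin{equation}\label{eq:J}
J=97-\frac{1+11\eta}{30},
\end{equation}
and it equals this value as soon as $V=3$. As $\eta$ runs through $\left[-\frac1{22},\frac1{22}\right]$, the number $J$ runs through $\mathcal J$.
\end{proof}

\subsection{Regularity of the inflow}

The theorem prescribes the heights of the pulses, but not their shapes or durations. Since the heights decay exponentially, there is room to make the inflow very regular.

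\begin{corollary}\label{cor:smooth}
The network $\cN$ has a continuum of equilibria, with distinct limiting journey times, for an inflow of each of the following kinds:
\begin{enumerate}
\item[i)] $u$ is $C^\infty$ and equals $15$ outside a bounded interval, and the $C^m$-norm of $u-15$ is less than $\varepsilon$, for any prescribed $m\in\mathbb N$ and $\varepsilon>0$;
\item[ii)] $u$ is $C^\infty$, and is real-analytic except at $\theta=24$;
\item[iii)] $u$ takes only the values $14$, $15$, $16$, and its jumps accumulate only at $\theta=24$.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to exhibit a pulse train of each kind. For i), let $\varphi:[0,1]\to[0,1]$ be a smooth pulse of height $1$ which vanishes near $0$ and $1$ and equals $1$ near $\frac12$. For $T>0$ let $\theta_k:=24+T/(1-k)$, and
$$
V(\theta):=P_k\,\varphi\left(\frac{\theta-\theta_{k-1}}{\theta_k-\theta_{k-1}}\right)\qquad\text{on }[\theta_{k-1},\theta_k].
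$$
Let $V(\theta):=3\varphi\left(\frac{\theta-\theta_0}{2T}\right)$ on $[\theta_0,\theta_0+T]$, and $V:=3$ afterwards. On $[\theta_{k-1},\theta_k]$ the $j$-th derivative of $V$ is at most
$$
3\mu^k(2-k)^{2j}\,T^{-j}\max\left|\varphi^{(j)}\right|
$$
in absolute value, and this tends to $0$ as $k\to-\infty$. Hence $V$, extended by zero to $[0,24]$, is $C^\infty$. Its $j$-th derivative is uniformly $O(T^{-j})$, so it remains to take $T$ large.

For ii), let $G(y):=\kappa\mu^y\sin^2(\pi y)$. On each interval $(k-1,k)$ the function $\log G$ is concave, so $G$ performs a pulse on $[k-1,k]$, and successive heights have ratio $\mu$. Choose $\kappa>0$ so that the height on $[-1,0]$ is $3$, and let $y_0$ be the smallest positive solution of $G(y_0)=3$. Put
$$
V(\theta):=G\left(y_0-\frac T{\theta-24}\right)\qquad\text{for }\theta>24.
$$
Every derivative of $G$ is $O(\mu^y)$, so all derivatives of $V$ tend to $0$ at $24$. For large $T$ we have $|V'|\leqslant\frac15$.

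For iii), let $V$ rise and fall with slopes $\pm\frac15$. The $k$-th pulse then lasts $10P_k$, and these durations have a finite sum.
\end{proof}

In cases i) and ii), the labels and cumulative flows which we have constructed are piecewise smooth, with corners accumulating only at the X-point. Their derivatives have limits from the right at the X-point too, because $V'$ tends to $0$ there. So all these equilibria have right-continuous derivatives: the restriction made in \cite{CCL} does not restore uniqueness.

\subsection{Discretisation}

In view of \textbf{K2}, one might hope to select an equilibrium by approximating the inflow with step inflows. The next theorem shows that the outcome depends on the approximation.

\begin{theorem}\label{thm:discretisation}
Let $u$ be the inflow constructed for part i) of corollary \ref{cor:smooth}, and let $J\in\mathcal J$. There are step inflows $u_n$, equal to $15$ outside a fixed bounded interval and converging uniformly to $u$, such that for every $n$ the journey time of every equilibrium of $\cN$ with inflow $u_n$ is eventually equal to $J$.
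\end{theorem}

\begin{proof}
Define $\eta$ by \eqref{eq:J} and $\alpha_k$ by \eqref{eq:alpha}. Modify the driver of $u$ by making it zero up to $\theta_{-n-1}$, and by scaling the pulse on $[\theta_{-n-1},\theta_{-n}]$ down to the height $\frac{11}{13}\alpha_{-n}<P_{-n}$. Since $V'$ tends to $0$ at the X-point, the resulting change in $V'$ tends uniformly to $0$ as $n\to\infty$.

Now interpolate the modified driver linearly on a finite mesh. Let the mesh contain the ends and a top point of each remaining pulse, as well as the point $\theta_0+T$, and let it be so fine that the derivative changes by less than $\frac1n$. We obtain the driver of a step inflow $u_n$ with $|u_n-15|\leqslant1$, and $u_n\to u$ uniformly.

The interpolation does not alter the heights of the pulses. By lemma \ref{lemma:firstpulse}, the first pulse leads to the rest state $\alpha_{-n}$. From there on the proof of theorem \ref{thm:main} applies unchanged, and gives an equilibrium whose journey time is eventually $J$. By \textbf{K2}, all equilibria have this journey time.
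\end{proof}

In particular, two step inflows may be arbitrarily close in the uniform norm, and agree outside a fixed bounded interval, while their journey times eventually differ by $\frac1{30}$. Thus, even where it is unique, the journey time is not a uniformly continuous function of the inflow.

\section{Nearby networks}\label{section:Nearby}

The network $\cN$ contains several coincidences: nine arcs become tight at once, and the capacities of the exits balance those of the spine. We conclude by showing that they are inessential if the inflow may be discontinuous. The reason is that the inflow can steer any nearby network to a tie of $a$, $b$, and $c$.

A network on the same graph is \textit{$\delta$-close} to $\cN$ if each of its capacities and transit times differs from that of $\cN$ by less than $\delta$.

\subsection{Regular itineraries}

Let $S$ be a set of chords. A \textit{phase of type $S$} is an interval of time on which the inflow is constant, the spine and the exits are queued, the bypass and the chords in $S$ are tight, and the other chords carry no flow. In such a phase, the derivatives $\ell_1',\ldots,\ell_7'$ and the flows on the tight arcs satisfy a square linear system, whose coefficients depend only on the capacities. It consists of conservation at the nodes $1,\ldots,7$ and of the equations $q_e'=0$ for the tight arcs.

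For $\cN$, this system reduces to setting the derivative of \eqref{eq:excesses} equal to zero for the chords in $S$. In each of the following cases it has a unique solution, which we list in units of $|V'|=\frac15$:
\begin{equation}\label{eq:table}
\def\arraystretch{1.3}
\begin{array}{c|c|cccc|ccc}
u&S&A'&B'&C'&D'&9q_a'&12q_b'&40q_c'\\
\hline
16&\varnothing&0&0&0&0&2&-1&-1\\
16&a&2&0&0&0&0&1&7\\
16&ac&\frac{11}9&0&\frac79&0&0&\frac29&0\\
16&abc&\frac{13}{11}&\frac1{11}&\frac8{11}&0&0&0&0\\
16&d&0&0&0&\frac56&\frac52&-\frac53&-\frac{25}6\\
\hline
14&\varnothing&0&0&0&0&-2&1&1\\
14&c&0&0&\frac15&0&-\frac{11}5&1&0\\
14&bc&0&\frac12&\frac1{10}&0&-\frac{13}5&0&0
\end{array}
\end{equation}
In all these cases the labels have positive derivatives, and the flow on each tight arc lies strictly between $0$ and $\nu_e\ell_w'$. Hence the same is true in every network close to $\cN$, and the solutions vary continuously with the capacities.

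A finite succession of such phases is a \textit{regular itinerary} if
\begin{itemize}
\item each phase ends either at a prescribed time, with all chords outside its type slack, or when a single slack chord reaches excess zero at a positive rate and is added to the type;
\item at the start of each phase, every tight chord outside its type has $q_e'<0$.
\end{itemize}
These are finitely many strict inequalities. By induction on the number of phases, a regular itinerary therefore persists under small changes of the network, of the prescribed times, and of the initial labels, provided that the same arcs are tight initially. The labels then vary continuously. For a fixed network, the final excesses are linear in the initial excesses and the prescribed durations.

\subsection{An open set of counterexamples}

We can now prove our last result.

\begin{theorem}\label{thm:open}
There exists $\delta>0$ with the following property. Every network which is $\delta$-close to $\cN$ has a continuum of equilibria, with distinct journey time functions, for some inflow which takes only the values $14$, $15$, $16$ and whose jumps accumulate at a single instant.
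\end{theorem}

\begin{proof}
We construct a reference trajectory in $\cN$, and then imitate it in a $\delta$-close network $\widetilde\cN$.\medskip

\noindent\textsc{Step I}: \textit{the reference trajectory}. Let $u=15$ on $[0,24]$, and afterwards let $V$ move with slopes $\pm\frac15$. It first performs a pulse of height $\frac{11}{130}$, which leads to the rest state $\frac1{10}$ by lemma \ref{lemma:firstpulse}. It then rises to the value $1$, which it reaches at a time $\theta_\ast$. By \eqref{eq:table}, during this rise the phases have types $\varnothing$, $a$, $ac$, $abc$, the changes occurring at $V=\frac{11}{100}$, $\frac{22}{175}$, $\frac{11}{20}$. At $\theta_\ast$ we have
$$
q_a=q_b=q_c=0\qquad\text{and}\qquad A+B+C=2.
$$

By linearity, the increments of $V$, $A$, $B$, $C$ after $\theta_\ast$ again obey the normal form. For these increments we take pulses of heights $\frac{19}{10}\mu^k$, $k\leqslant0$, accumulating at $\theta_\ast$, with the solution \eqref{eq:alpha} for $\eta=0$ scaled accordingly. By the proof of lemma \ref{lemma:pulse}, each pulse has the itinerary
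\begin{equation}\label{eq:itinerary}
\varnothing,\ a\quad(\text{with }u=16),\qquad\text{then}\qquad\varnothing,\ c,\ bc\quad(\text{with }u=14).
\end{equation}
Indeed, if $P$ is the height of the pulse, then $\alpha^+-\alpha=\frac16P$. The chords $b$ and $c$ are slack at the top, and they become tight when the increment of $V$ has fallen to $\frac16P$ and $\frac23P$, respectively. The chord $d$ remains slack, because $V+A+B+C\leqslant3+3\cdot\frac{19}{10}<9$.

Finally, $V$ rises from $1$ to $2.9$, with $A+B+C=2+\frac{11}5\cdot\frac{19}{10}=6.18$. The types are $\varnothing$ and $d$, the change occurring at $V=2.82$, and $a$, $b$, $c$ are slack after the start.

Proposition \ref{prop:NormalForm} applies to the whole construction. Let $\theta^\circ$ be the time in the rise towards $\theta_\ast$ at which $V=\frac1{20}$; it lies inside the phase of type $\varnothing$. From $\theta^\circ$ onwards $W\geqslant\frac1{20}$, so the excesses of the spine and the exits are bounded away from zero. The itinerary on $[\theta^\circ,\theta_\ast]$, that of each later pulse, and that of the last rise are all regular.\medskip

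\noindent\textsc{Step II}: \textit{reaching the tie}. Give $\widetilde\cN$ the reference inflow up to $\theta_\ast$, continued by the constant $16$. This is a step inflow, so \textbf{K1} provides a trajectory. We claim that its labels converge to the reference labels, uniformly on $[0,\theta_\ast]$, as $\delta\to0$.

Indeed, $x_e'\leqslant16$ on every arc. At almost every time, each node $w\neq s$ is entered by an arc $(v,w)$ which is either queued, giving $\ell_w'=x_e'/\nu_e$, or tight, giving $\ell_w'=\ell_v'$. So the trajectories are uniformly Lipschitz. Conditions \textbf{E1}--\textbf{E4} are preserved under locally uniform limits, and hence every limit point is a trajectory of $\cN$. The claim now follows from lemma \ref{lemma:trajectory}, \textbf{K1}, and \textbf{K2}.

Therefore, for small $\delta$, on a fixed interval around $\theta^\circ$ the spine and the exits of $\widetilde\cN$ are queued, all chords are slack, and $|q_g|$ is as small as we please. Conservation at the nodes $7$ and $6$ shows that $\ell_6'$ is close to $\frac{32}{15}$ when $q_g<0$, and close to $\frac{32}{35}$ when $q_g>0$. Since $q_g'=\ell_6'-1$, the quantity $|q_g|$ decreases at a rate of at least $\frac1{20}$ whenever it is non-zero. Hence $q_g(\theta^\circ)=0$.

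We keep this trajectory up to $\theta^\circ$, and continue it along the regular itinerary $\varnothing$, $a$, $ac$, $abc$. At $\theta_\ast$ the arcs $a$, $b$, $c$, $g$ of $\widetilde\cN$ are exactly tight, and the labels are close to the reference labels.\medskip

\noindent\textsc{Step III}: \textit{the pulses}. Assume for the moment that the spine and the exits remain queued and that $d$ remains slack. Start with $q_a=-r<0$ and $q_b=q_c=q_g=0$, and let the inflow be $16$ for a time $T$ and then $14$ for a time $T$. Along the itinerary \eqref{eq:itinerary} we arrive at a state of the same form, with $r$ replaced by
$$
r^+=\tilde\gamma T-\tilde\mu r.
$$
The coefficients depend continuously on the capacities. In $\cN$ we have $r=\frac{11}{45}\alpha$ and $T=5P$, so by \eqref{eq:return} they are $\gamma=\frac{22}{225}$ and $\mu=\frac65$. The evolution of $q_a$, $q_b$, $q_c$ is homogeneous in $(r,T)$. Hence the itinerary \eqref{eq:itinerary} is followed whenever $\delta$ is small and $r/T$ lies in a fixed neighbourhood of its reference value $\gamma/(2\mu)$.

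For small $\delta$ we have $\tilde\mu>1$. For $k\leqslant0$ and small $|\eta|$, let
$$
T_k:=\tfrac{19}2\,\tilde\mu^k\qquad\text{and}\qquad r_k:=\tfrac12\tilde\gamma\,T_k\left(1+(-1)^k\eta\right).
$$
Then $r_k=\tilde\gamma T_k-\tilde\mu r_{k-1}$, and $r_{k-1}/T_k$ is close to $\gamma/(2\mu)$, uniformly in $k$. Let the $k$-th pulse have duration $2T_k$ and start at $\theta_\ast+2\sum_{j<k}T_j$. The inflow so defined does not depend on $\eta$.

During the $k$-th pulse, take the phases which lead from $r_{k-1}$ to $r_k$, and define the labels and cumulative flows by integrating their derivatives from $\theta_\ast$. The excesses of $a$, $b$, $c$ so obtained are the intended ones, since both have the same derivatives and both tend to $0$ at $\theta_\ast$.

It remains to justify our assumption. For large $K$, the pulses with $k<-K$ have a small total duration, uniformly for small $\delta$, and the derivatives of the labels are bounded. The finitely many other pulses depend continuously on the network and on $\eta$. So for small $\delta$ and $|\eta|$ the labels stay uniformly close to the reference labels. Hence the spine and the exits do remain queued, and $d$ remains slack.\medskip

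\noindent\textsc{Step IV}: \textit{the journey times}. After the last pulse let $u=16$ for ever. Follow the regular itinerary $\varnothing$, $d$ for a time $\frac{19}2$, and then extend the trajectory by \textbf{K1}. By lemma \ref{lemma:trajectory} we obtain an equilibrium for every small $\eta$.

Let $\Sigma$ be the total capacity of the exits and of the spine arc $(6,7)$. From $\theta_\ast$ until $d$ becomes tight we have $\ell_7'=u/\Sigma$, so $\ell_7$ does not depend on $\eta$. On the other hand, $\ell_3=\theta+\tau_a+q_a$, and at the end of the last pulse $q_a=-r_0$. Thus $q_d=\ell_7-\ell_3-\tau_d$ starts the phase of type $\varnothing$ at a value which increases strictly with $\eta$, and it grows at a positive rate independent of $\eta$. Consequently, $d$ becomes tight at different times for different values of $\eta$. At that moment $\ell_7'$ drops from $16/\Sigma$ to $(16-D')/\Sigma$, where $D'>0$. Therefore different values of $\eta$ give different journey time functions.
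\end{proof}

Every inflow in this paper for which uniqueness fails oscillates infinitely often near one instant. We do not know whether uniqueness holds in all networks when the inflow is real-analytic throughout, or piecewise monotonic.

\end{document}
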